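# When Is the Effect of Small World Rewiring Monotonic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gade and Sinha observed numerically that the signal-to-noise ratio (SNR) of the collective field of coupled chaotic systems is monotonic in the rewiring fraction $p$, and conjectured that this is typical. We prove a quantitative form of their conjecture at weak coupling, for static and dynamic rewiring. The stationary spectrum has a convergent expansion, uniform in system size. Unless an explicit coefficient vanishes, the SNR is strictly monotonic on $0\le p\le1$ and follows the universal curve $p(2-p)$. For noisy logistic maps we show that this coefficient is nonzero at every value of the map parameter and all but a discrete set of noise strengths. We also exhibit a noise-free logistic network whose SNR has a unique maximum at any prescribed $p\in(0,1)$.

## 1 Introduction

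Rewiring a small fraction $p$ of the links of a lattice shortens its paths drastically [1]. Gade and Sinha [2] asked whether the dynamics is equally sensitive. In simulations of Hindmarsh–Rose neurons and of logistic maps, they found that the spectrum of the collective field changes gradually and monotonically with $p$, and that weak rewiring resembles weak noise. They conjectured that a large class of systems has no optimal $p$. Other simulations do show intermediate optima, for neuronal oscillations [3] and for basins of synchronized states [4, 5]. To our knowledge, neither behaviour has been proved for the collective spectrum of a chaotic network.

The closest theory expands population spectra in network motifs, either within linear response [6] or by a formal loop expansion for nonlinear neurons [7]. A recent weak-coupling expansion for oscillators is made at fixed observation time [8]. Rigorous work gives limits of the dynamics on sparse graphs [9, 10], and estimates uniform in time for globally coupled noisy maps [11]. These results do not determine how the stationary fluctuations of the collective field vary with $p$. That requires control of the derivative in $p$, uniformly in both time and size.

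We obtain this control by adapting the space-time cluster expansion for coupled maps [12, 13] to random wiring, and we sort its terms by motifs as in [6, 7]. This lets us answer two questions.

First, *what forces monotonicity?* We show that rewiring enters through the product $\epsilon(1-p)$, where $\epsilon$ is the coupling strength, and that the term linear in this product vanishes. The quadratic term therefore governs the whole range of $p$.

Second, *can an optimum still occur?* It can, when the quadratic term nearly vanishes, and it can then lie anywhere in $(0,1)$.

Section 2 proves the general law. Section 3 applies it to noisy logistic maps and Section 4 to noise-free ones. Section 5 states the conclusions and their limits.

## 2 Network of weakly coupled maps

Take a periodic square lattice with $N=L^2$ sites, $L\ge4$. Each site $i$ has four input *slots* $(i,a)$, one for each unit lattice vector $a$. The *source* $J(i,a)$ is $i+a$ with probability $q=1-p$, and is otherwise a uniformly chosen site different from $i$. Slots are independent.

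Static wiring is drawn once. Dynamic wiring is redrawn at every step, and we then count a slot at different times as different slots. The input to site $i$ is

$$\eta_n(i)=\frac{\epsilon}{4}\sum_a\big[g(x_n(J(i,a)))-g(x_n(i))\big].$$

We consider two kinds of unit.

**Model A (noisy).** Here $f$ is any bounded measurable function, $g=f$, and

$$x_{n+1}=f(x_n)+\eta_n+\sigma\xi_{n+1},\qquad \sigma>0,$$

with independent standard Gaussian $\xi$. This is the diffusive coupling of [2].

**Model B (noise-free).** Here $f(x)=1-2x^2$ and $g=u\circ f$, with $u$ an odd polynomial. Writing $x=-\cos\theta$, we set

$$\theta_{n+1}=2\theta_n+\eta_n\sin2\theta_n .$$

This defines a map of $[-1,1]$ with $x_{n+1}=f(x_n)+(1-f(x_n)^2)\eta_n+O(\eta_n^2)$. Thus the coupling fades at the ends of the interval.

Let $\mu$ be the invariant law of an isolated unit (uniform $\theta$ in Model B). We start the units independently from $\mu$ and send the starting time to $-\infty$. The collective field and its spectrum are

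$$h_n=\frac1N\sum_i x_n(i),\qquad c(t)=N\,\mathrm{Cov}(h_0,h_t),\qquad S(\omega,p)=\sum_{t\in\mathbb Z}c(t)\cos\omega t .$$

For static rewiring the covariance is taken at fixed wiring and then averaged. For dynamic rewiring the wiring is part of the random evolution.

Fix a signal frequency $\omega_0$ and a background band $I\subset[0,\pi]$ of positive length. With a bar denoting the average over $I$, we define the SNR as

$$R(p)=S(\omega_0,p)\big/\overline{S(\cdot,p)} .$$

The answer is expressed through an isolated stationary unit, whose spectrum we call $S_0$. Put $\zeta_n=g(x_n)-\mu(g)$. Brackets denote expectations, and brackets with semicolons denote joint cumulants. An entry $\partial_n$ means that we feed the unit a deterministic input and differentiate the whole bracket in $\eta_n$ at $\eta=0$. Define

$$\chi(\omega)=\sum_t\langle x_t;\partial_0\rangle e^{i\omega t},\qquad G(\omega)=\sum_t\langle\zeta_0;\zeta_t\rangle\cos\omega t,$$

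$$d(t)=\frac14\sum_{n,n'}\Big[\langle x_0;x_t;\zeta_{n'};\partial_n\rangle\langle\zeta_n;\partial_{n'}\rangle+\langle x_0;\zeta_{n'};\partial_n\rangle\langle x_t;\zeta_n;\partial_{n'}\rangle\Big],$$

$$d'(t)=\frac18\sum_{n\ne n'}\Big[\langle x_0;x_t;\partial_n;\partial_{n'}\rangle\langle\zeta_n;\zeta_{n'}\rangle+2\langle x_0;\partial_n;\partial_{n'}\rangle\langle x_t;\zeta_n;\zeta_{n'}\rangle\Big],$$

and

$$B(\omega)=\begin{cases}-\frac14|\chi|^2G+\sum_t d(t)\cos\omega t&\text{(static)},\\[1mm] -\frac14|\chi|^2\langle\zeta_0^2\rangle+\sum_t\big(d(t)+d'(t)\big)\cos\omega t&\text{(dynamic)}.\end{cases}\tag{1}$$

**Theorem 1.** For either model and either kind of rewiring there is a constant $K$, independent of $N$, such that for $0\le\epsilon<1/K$,

$$S(\omega,p)=\sum_{k\ge0}\sum_{j=0}^{k}a_{kj}(\omega)\,\epsilon^kq^j,\qquad \|a_{kj}\|_{C^2}\le K^{k+1}.\tag{2}$$

Moreover:

(a) $a_{k1}=0$ for all $k$.

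(b) Each $a_{kj}$ converges as $N\to\infty$. The spectrum of a single static random wiring converges in probability to the resulting limit.

(c) $a_{22}=B+O(1/N)$.

**Corollary.** Put $B_R=\big(B(\omega_0)\overline{S_0}-S_0(\omega_0)\overline B\big)/\overline{S_0}^{\,2}$. For small $\epsilon$, uniformly on $0\le p\le1$,

$$\frac{dR}{dp}=-2\epsilon^2(1-p)\big[B_R+O(\epsilon+1/N)\big].$$

If $B_R\neq0$, then for small $\epsilon>0$ and large or infinite $N$ the SNR is strictly monotonic, and

$$\frac{R(p)-R(0)}{R(1)-R(0)}=p(2-p)\big[1+O(\epsilon+1/N)\big].\tag{3}$$

The same statements hold for $S(\omega,p)$, with $B(\omega)$ in place of $B_R$.

*Proof.* By (2), $S$ is a bounded analytic function of $\epsilon$ and $y=\epsilon q$ in a fixed bidisc, with no term linear in $y$. Since $S_0$ is nonnegative, analytic in $\omega$ and not identically zero, $\overline{S_0}>0$. So $R$ has the same properties in a smaller bidisc. Its $y^2$ coefficient at $\epsilon=0$ is $B_R+O(1/N)$. Differentiating in $y$ gives the first formula, and integrating in $p$ gives (3). ∎

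*Proof of Theorem 1.* Constants $C$ and $\gamma<1$ do not depend on $N$ or $p$.

**Step 1: diagrams.** We use the standard device of two independent copies of the dynamics. They share the wiring in the static case and have independent wirings in the dynamic case. Regard the two states at a site as one state $z$, with at most eight slots, and put $\varphi(z)=x-\tilde x$. For $t\ge0$,

$$c(t)=\frac1{2N}\sum_{i,j}\mathbb E\,\varphi(z_0(i))\,\varphi(z_t(j)).$$

Given the wiring, a time step is a product of one-site kernels. Write each as $P+Q+V$, where $P$ draws a new state from $\mu\otimes\mu$ and $P+Q$ is the uncoupled kernel.

Declare the *roots* $(i,0)$ and $(j,t)$ active, and expand backwards in time. Each active point $(v,n)$ receives one letter:

- $P$ activates nothing;
- $Q$ activates $(v,n-1)$;
- $V$ activates $v$ and its sources at time $n-1$.

Kernels at inactive points integrate to one, and only $P$ is allowed at the starting time. The expectation becomes a finite sum of weights $w$ of such diagrams. Moving the starting time back only adds diagrams.

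Call a diagram *linked* if some point descends from both roots. The weight of an unlinked diagram factorizes. Exchanging the two copies in the first factor, together with their slots in the dynamic case, reverses its sign and preserves its probability. So unlinked diagrams cancel. A linked diagram with $m$ letters $V$ and $\ell$ letters $Q$ has $t\le m+\ell$.

Call the roots and the points activated by a $V$ *heads*. There are at most $2+9m$ of them. From each head, follow its site backwards through a possibly empty *run* of $Q$'s, until a $P$, a $V$ or another head is met.

**Step 2: weights.** We claim that $w$ is analytic for small complex $\epsilon$, with

$$|w|\le C^{m+1}|\epsilon|^m\gamma^\ell.\tag{4}$$

In Model A, give a kernel $M$ the norm $\sup\int(1+|z|^2)|M|(dz)$, the supremum being over its inputs. Since $f$ is bounded, Doeblin's condition holds, so $\|Q^s\|\le C\gamma^s$ for $s\ge1$. Also $\|P\|\le C$ and $\|V\|\le C|\epsilon|$. Compose the $Q$'s within each run, then integrate from the latest variable to the earliest. The factor $1+|z|^2$ absorbs the two roots, and (4) follows.

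In Model B, the letters $P,Q,V$ send $e^{ik\cdot\theta}$, $k\in\mathbb Z^2$, respectively to

$$1_{k=0},\qquad 1_{k\ne0}\,e^{2ik\cdot\theta},\qquad e^{2ik\cdot\theta}\big(e^{i\epsilon k\cdot H}-1\big).$$

Here $H$ is a fixed pair of trigonometric polynomials in the angles of the site and its sources. For functions of any number of angles let $\|\Phi\|_\pm=\sum_k|\hat\Phi(k)|2^{\pm|k|_1}$. Then $\|\Phi\Psi\|_\pm\le\|\Phi\|_\pm\|\Psi\|_+$.

Testing on products of exponentials shows that a time step multiplies $\|\cdot\|_-$ by at most $1/2$ for each $Q$, and by at most

$$\sup_k2^{-|k|_1}\big(e^{C|\epsilon||k|_1}-1\big)=O(|\epsilon|)$$

for each $V$. Each root costs $\|\varphi\|_+$. This proves (4).

**Step 3: summation.** Encode a diagram by two ordered trees of heads, one from each root. A node records the length of its run and how the run ends. If it ends in $V$, its children are the points which that $V$ activates. A head met for a second time is recorded as a marked leaf. This code, the roots and the wiring determine the diagram. Apart from run lengths, there are at most $C^{m+1}$ codes.

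Fix a code, $i$ and $t$. Reveal the slots used by the first tree. They belong to its set of sites $Z$, with $|Z|\le1+9m$. If the diagram is linked, some branch of the second tree leads from $j$ into $Z$.

Stop this branch on its first visit to $Z$ and erase its loops. What remains uses slots at distinct sites outside $Z$. The labels of these slots (direction, and in the dynamic case copy and time) form a subsequence of those on the branch. There are at most $(1+9m)2^m$ such sequences.

The slots used are unrevealed and independent, and for each label the matrix of source probabilities is doubly stochastic. Hence, for each sequence, the expected number of sites $j$ that it leads into $Z$ is at most $|Z|$. The expected number of admissible $j$ is therefore at most $(1+9m)^22^m$.

Now sum (4) over $t\le m+\ell$ and over the run lengths. Linked diagrams with $m$ letters $V$ contribute at most $C^{m+1}|\epsilon|^m$ to $\sum_t(1+t^2)|c(t)|$. For small $|\epsilon|$ the expansion thus converges absolutely, uniformly in $N$, $p$ and the starting time. By Cauchy's estimate, the coefficient of $\epsilon^k$ in $S$ has $C^2$ norm at most $C^{k+1}$.

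**Step 4: dependence on $q$.** At a finite starting time, give each slot its own coupling strength. A Taylor term of order $k$ involves at most $k$ slots, so its average is a polynomial in $q$ of degree at most $k$.

The law of a slot at $i$ is $U+q\Delta$, where $U$ is uniform on the sites other than $i$ and $\Delta$ has total mass zero. The term linear in $q$ gives one slot the measure $\Delta$ and all the others their uniform laws. The collective field is invariant under relabelling of sites. After averaging over the other slots, the result therefore does not depend on the source of the chosen slot, and its integral against $\Delta$ is zero.

Both properties pass to the limit. By Bernstein's inequality, a polynomial of degree $k$ bounded by one on $[0,1]$ is bounded by $7^k$ on the unit circle, and hence so are its coefficients. This proves (2) and (a).

**Step 5: large $N$.** Consider a connected pattern of $e$ slots, and specify which $e_0$ of them are unrewired. If these form $b$ components, isolated sites included, the number of injective placements for large $L$ is either always zero or $N^b(1+O(1/N))$. Each placement has probability $q^{e_0}(p/(N-1))^{e-e_0}$.

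Connectedness gives $b\le1+e-e_0$, with equality only if no rewired slot lies on a cycle. So the expected number of copies per site converges, with error $O(1/N)$.

For static wiring the number per site has variance $O(1/N)$. Indeed, copies on disjoint sites are independent, and two overlapping copies form another connected pattern. Up to relabelling there are finitely many linked diagrams with bounded $m+\ell$, and Step 3 bounds the expected absolute sum of the rest. This proves (b).

**Step 6: the quadratic coefficient.** The input consists of four link terms $\frac\epsilon4\zeta_n(\text{source})$ and a self term $-\epsilon\zeta_n(i)$. Only products of $k$ link terms with distinct slots contribute to $a_{kk}$.

By the chain rule, a link acting at time $n$ puts $\partial_n$ on its receiver and $\zeta_n$ on its source, and the expectation then factorizes over sites. Put $X_t=x_t-\mu(x)$. A site gives zero if it carries just one symbol, or only $\partial$'s. A nonempty group of links with no $X$ gives zero, being a derivative of $\langle1\rangle$.

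In particular, a term with one $X$ and at most one link vanishes. For $k\le3$ this has three consequences:

- The product of means in the covariance does not contribute to $a_{kk}$.
- Only connected patterns contribute.
- Their time sums converge absolutely. Across a long gap in time, a term factorizes up to an exponentially small error, and one factor vanishes.

Write $1\leftarrow2$ for a slot of site 1 with source 2. For an ordered pair of distinct slots acting at times $n,n'$, the expected numbers per site are, up to $O(1/N)$:

| Pattern | Number |
|---|---|
| reciprocal: $1\leftarrow2,\ 2\leftarrow1$ | $4q^2$ |
| common source: $1\leftarrow3,\ 2\leftarrow3$ | $12q^2+32pq+16p^2=16-4q^2$ |
| chain: $1\leftarrow2,\ 2\leftarrow3$, in each order | $16-4q^2$ |
| double link: $1\leftarrow2$ twice (dynamic, $n\ne n'$) | $4q^2$ |

Other double links have density $O(1/N)$. The pattern $1\leftarrow2,\ 1\leftarrow3$ gives zero, because its sources use up both $X$'s.

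With the Taylor factor $\frac12(\epsilon/4)^2$, the coefficient of $\epsilon^2q^2$ in $c(t)$ is

$$\tfrac18\sum_{n,n'}(\text{reciprocal}-\text{common}-2\,\text{chain}+\text{double})+O(1/N).$$

Under the sum we may take

$$\begin{aligned}
\text{reciprocal}&=2\langle X_0X_t\zeta_{n'}\partial_n\rangle\langle\zeta_n\partial_{n'}\rangle+2\langle X_0\zeta_{n'}\partial_n\rangle\langle X_t\zeta_n\partial_{n'}\rangle,\\
\text{common}&=2\langle X_0\partial_n\rangle\langle X_t\partial_{n'}\rangle\langle\zeta_n\zeta_{n'}\rangle,\\
\text{chain}&=\big(\langle X_t\partial_n\rangle\langle X_0\zeta_{n'}\rangle+\langle X_0\partial_n\rangle\langle X_t\zeta_{n'}\rangle\big)\langle\zeta_n\partial_{n'}\rangle,\\
\text{double}&=\langle X_0X_t\partial_n\partial_{n'}\rangle\langle\zeta_n\zeta_{n'}\rangle+\langle X_0\partial_n\partial_{n'}\rangle\langle X_t\zeta_n\zeta_{n'}\rangle+\langle X_t\partial_n\partial_{n'}\rangle\langle X_0\zeta_n\zeta_{n'}\rangle.
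\end{aligned}$$

Expand the brackets with four entries in cumulants. Causality gives $\langle\zeta_{n'}\partial_n\rangle\langle\zeta_n\partial_{n'}\rangle=0$. The other factorized parts of the reciprocal term cancel the chains. In the dynamic case, the factorized parts of the double link cancel the common-source terms with $n\ne n'$. The cosine transform of what remains is (1). ∎

Formula (1) also explains the resemblance to noise reported in [2]. For dynamic rewiring, its first term adds $v|\chi|^2$ to the spectrum of the regular lattice, where

$$v=\tfrac14\epsilon^2p(2-p)\langle\zeta_0^2\rangle .$$

This is white noise of variance $v$ passed through the linear response of a unit. Static rewiring gives coloured noise instead. The terms $d,d'$ measure the departure from this picture.

## 3 Network of noisy logistic maps

Take Model A with $f(x)=\max(1-rx^2,-1)$ and $0<r\le2$. This equals the logistic map on $[-1,1]$. The cutoff prevents the noise from sending orbits to infinity. The values $r=1.82$, $1.9$ and $2$ used in [2] are included.

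**Theorem 2.** Fix any $r\in(0,2]$ and either kind of rewiring, and suppose $\cos\omega_0\ne\overline{\cos\omega}$. There is a set $E\subset(0,\infty)$, finite or a sequence tending to zero, with the following property. For every $\sigma\notin E$, all sufficiently small $\epsilon>0$ and all sufficiently large $N$, both $S(\omega_0,p)$ and the SNR are strictly monotonic on $[0,1]$ and obey (3).

The condition on $\omega_0$ always holds for the period-two frequency $\omega_0=\pi$.

*Proof.* We show that $B(\omega_0)$ and $B_R$ are analytic in $\sigma>0$ and nonzero for all large $\sigma$. Their zeros then form the set $E$, and the Corollary applies.

Put $F=f+1=(2-rx^2)_+$. The variables $F_n=F(x_n)$ form a Markov chain on $[0,2]$. Since $x_{t+1}=\text{const}+\zeta_t+\eta_t+\sigma\xi_{t+1}$, Gaussian integration by parts allows the substitution

$$x_{t+1}\ \longrightarrow\ \zeta_t+\sigma^2\partial_t\tag{5}$$

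in every cumulant with at least three entries. With $\Gamma(\omega)=\sum_{t\ge1}\langle\zeta_t;\partial_0\rangle e^{i\omega t}$, it also gives

$$\chi=e^{i\omega}(1+\Gamma),\qquad S_0=\sigma^2|\chi|^2+G-\sigma^2|\Gamma|^2.\tag{6}$$

So every quantity in (1) is expressed through the chain $F_n$.

The kernel of this chain and its input derivatives are analytic in $\sigma$ in operator norm. For each $\sigma>0$, Doeblin's condition gives a simple eigenvalue 1 with a spectral gap, and the gap persists for nearby complex $\sigma$. The cumulants are therefore analytic, and they decay exponentially in their largest time gap, locally uniformly in $\sigma$. Hence $B$ and $B_R$ are analytic.

Now let $\beta=1/\sigma$ be small, and put

$$m_k=\frac{\beta}{\sqrt{2\pi}}\int F^k\,dx,\qquad \rho=\beta^2m_1 .$$

Direct integration gives $m_3=\frac{12}7m_2$. On the support of $F$, the conditional density of $x_{n+1}$ is

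$$\frac{\beta}{\sqrt{2\pi}}\Big[1-\frac{\beta^2}2(x+1-F_n-\eta_n)^2+O(\beta^4)\Big].\tag{7}$$

Thus, in total variation, the kernel of $F_n$ differs from its stationary law by $O(\beta^3)$, and its first two input derivatives are $O(\beta^3)$.

Place $\zeta_n$ at the integer $n$ and $\partial_n$ on the bond $(n,n+1)$. Suppose that the entries of a cumulant span $s$ bonds. Then:

(a) It vanishes unless a $\zeta$ stands at the right end.

(b) It is $O((C\beta^3)^s)$.

(c) This bound gains a factor $\beta$ if a $\zeta$ stands at the left end.

Statement (a) is causality. For (b), expand the cumulant in moments. On each bond without a $\partial$, write the kernel as the stationary law plus a remainder, and multiply the remainder by a separate variable. Setting that variable to zero makes the two sides independent and kills the cumulant. So only monomials containing all these variables survive. There are at most $C^{s+1}$ terms, and each has a factor $O(\beta^3)$ for every bond. For (c), replace $\zeta$ by $F$, which leaves the cumulant unchanged, and note that $F\neq0$ has probability $O(\beta)$.

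Apply (5) to $d$ and $d'$. By (a), at most one $x$ in each product can become $\sigma^2\partial$. The two factors then have the following orders.

| Product | Orders |
|---|---|
| first in $d$ (necessarily $n'<n$) | $\beta^5\cdot\beta^3$ |
| second in $d$, $n=n'$ | $\beta^4\cdot\beta^4$ |
| second in $d$, $n\ne n'$ | $\beta^7\cdot\beta$, in either order |
| first in $d'$ | $\beta^4\cdot\beta^4$ |
| second in $d'$ | $\beta^6\cdot\beta^2$ |

Longer spans are summable by (b). So $d$ and $d'$ contribute $O(\beta^8)$ to $B$.

Since $F$ is even, (7) gives

$$\mathbb E[F_{n+1}\mid F_n]=\text{const}-\tfrac\rho2(F_n-1+\eta_n)^2+O(\beta^5),$$

and this may be differentiated in $\eta_n$. Consequently

$$\langle\zeta_0^2\rangle=m_2+O(\beta^2),\qquad \langle\zeta_1;\partial_0\rangle=\rho+O(\beta^4),\qquad \langle\zeta_0;\zeta_1\rangle=\rho\big(m_2-\tfrac12m_3\big)+O(\beta^5).$$

In particular $B(\omega_0)=-m_2/4+O(\beta^2)\ne0$.

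Longer lags contribute $O(\beta^6)$ to $\Gamma$ and $O(\beta^7)$ to $G$. So (6) yields

$$S_0/|\chi|^2=A-\rho m_3\cos\omega+O(\beta^5),$$

where $A=\sigma^2+O(\beta)$ does not depend on $\omega$. Substituting in (1), we find, up to a term independent of $\omega$,

$$\frac{B}{S_0}=\begin{cases}-\frac1{14}\beta^2\rho\,m_2\cos\omega+O(\beta^7)&\text{(static)},\\[1mm] -\frac14\beta^4\rho\,m_2m_3\cos\omega+O(\beta^{10})&\text{(dynamic)}.\end{cases}$$

The leading terms have exact orders $\beta^6$ and $\beta^9$.

Finally, $B_R$ is a positive multiple of $(B/S_0)(\omega_0)$ minus the $S_0$-weighted average of $B/S_0$ over $I$. Since $S_0=\sigma^2(1+O(\beta^3))$, it is a nonzero multiple of $\cos\omega_0-\overline{\cos\omega}+O(\beta)$. It is therefore nonzero for all large $\sigma$. ∎

Strong noise is used only to show that two analytic functions are not identically zero. The theorem covers arbitrarily weak noise, with a coupling threshold that depends on $\sigma$.

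## 4 Network of noise-free logistic maps

In Model B the coefficients are finite sums, as is familiar for correlations of Chebyshev maps [14]. Write $u=\sum_{k\text{ odd}}u_kT_k$ in Chebyshev polynomials. Put $\alpha=2\theta$ and $c_k=\cos k\alpha$, so that $\zeta=-\sum u_kc_k$.

The doubling map acts on densities by $\mathcal Lc_{2k}=c_k$ and $\mathcal Lc_{2k+1}=0$. An input derivative acts by $D\psi=-(\psi\sin\alpha)'$, that is,

$$Dc_k=\tfrac12\big[(k-1)c_{k-1}-(k+1)c_{k+1}\big].$$

With $[\cdot]$ denoting the mean over $\alpha$, define for $s\ge1$

$$\tau(s)=[-c_1\,\mathcal L^sD\zeta],\qquad \kappa(s)=[\zeta\,\mathcal L^sD\zeta].$$

**Theorem 3.**

(a) For both kinds of rewiring,

$$B(\omega)=\frac14\Big|\sum_{s\ge1}\tau(s)e^{i\omega s}\Big|^2-\frac1{32}\sum_ku_k^2 .$$

(b) Take static rewiring, $u=\lambda T_1+T_3-T_5$, $\omega_0=\pi$ and $I=[0,\pi]$. There are $\epsilon_0,N_0$ such that the following holds whenever $0<\epsilon<\epsilon_0$ and $N_0\le N\le\infty$. For every $p_*\in(0,1)$ there is $\lambda=1+O(\epsilon+1/N)$ for which

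- the spectrum has its highest peak at $\pi$, for all $p$;
- the SNR increases strictly on $[0,p_*]$ and decreases strictly on $[p_*,1]$.

For the plain coupling $u(y)=y$, part (a) gives $B=\frac1{16}-\frac1{32}>0$. At weak coupling, rewiring then strictly *lowers* the power at every frequency. The feedback term is twice as large as the noise-like term and has the opposite sign.

*Proof of (a).* To compute a bracket, start from the density 1. In step $n$ apply $\mathcal L$. Then apply, if present and in this order, multiplication by $\zeta$ for $\zeta_n$, the operator $D$ for $\partial_n$, and multiplication by $-c_1$ for $x_{n+1}$. At the end take the mean.

Each of these three insertions exchanges even and odd harmonics. A bracket therefore vanishes if its earliest occupied step has an odd number of insertions. It also vanishes if its last insertion is $D$. These two rules give

$$\langle x_t\partial_n\rangle=\tfrac12\,1_{t=n+1},\qquad \langle\zeta_n\zeta_{n'}\rangle=\tfrac12\,1_{n=n'}\sum u_k^2,\qquad \langle\zeta_{n'}\partial_n\rangle=0 .$$

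They also give $\langle x_t\partial_n\partial_{n'}\rangle=0$ for $n\ne n'$, and

$$\langle Y\zeta_{n'}\partial_n\rangle=0\quad\text{for }n'<n,\tag{8}$$

where $Y$ is any single $x$ or $\zeta$. For $n'=n$ the only possibly nonzero values are

$$\langle x_{n+1+s}\zeta_n\partial_n\rangle=\tau(s),\qquad \langle\zeta_{n+s}\zeta_n\partial_n\rangle=\kappa(s),\qquad s\ge1 .$$

Thus $|\chi|^2=\frac14$, $d'=0$ and $d(t)=\frac14\sum_s\tau(s)\tau(s+|t|)$. Insert these in (1). ∎

*Proof of (b).* For this $u$,

$$D\zeta=(\lambda-1)c_2+4c_4-3c_6,\qquad \mathcal LD\zeta=(\lambda-1)c_1+4c_2-3c_3,\qquad \mathcal L^2D\zeta=4c_1,$$

and $\mathcal L^3D\zeta=0$. Hence

$$\tau(1)=\tfrac{1-\lambda}2,\qquad\tau(2)=-2,\qquad\kappa(1)=\tfrac{3-\lambda(\lambda-1)}2,\qquad\kappa(2)=-2\lambda .$$

By (a),

$$B(\omega)=\text{const}+\tfrac12(\lambda-1)\cos\omega.\tag{9}$$

*Position of the peak.* We have $S_0=\frac12$. At first order in $\epsilon$, link terms affect only $c(0)$. For $t\ge1$ the self term contributes

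$$-\sum_n\langle x_0x_t\zeta_n\partial_n\rangle=-[c_1\,\mathcal L^t(c_1\psi)],\qquad \psi=\sum_{s\ge1}\mathcal L^sD\zeta=(\lambda+3)c_1+4c_2-3c_3 .$$

This equals $-\lambda/4$ at $t=1$, $3/4$ at $t=2$, and zero afterwards. So

$$a_{10}(\omega)=\text{const}-\tfrac\lambda2\cos\omega+\tfrac32\cos2\omega .$$

For $\lambda$ near 1, its unique global maximum on $[0,\pi]$ is at $\pi$ and is nondegenerate. The $C^2$ bound in (2) and the symmetry of $S$ about $\pi$ give the same conclusion for $S$, for small $\epsilon$ and every $p$.

*The cubic coefficient.* We apply the rules of Step 6 to connected patterns of three distinct slots.

- Triangles and patterns with a double link have density $O(1/N)$, by Step 5.
- A tree needs an $x$ at each leaf, so it must be a path. The receiver of its middle link then carries only $\zeta\partial$ or $\partial\partial$, and gives zero.
- A reciprocal pair with one further source has density $12q^2$, which has no cubic term.
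- A reciprocal pair $1\leftrightarrow2$ with a further link $3\leftarrow2$ has density $4q^2(3q+4p)=16q^2-4q^3$.

In the last pattern, sites 1 and 3 each need an $x$. Applying (8) at sites 1 and 2 forces the two reciprocal links to act at the same time. Sites 1, 2 and 3 then give $\tau(s)$, $\kappa(s')$ and $\frac12$, at lag $t=\pm(s-s')$ according to which site carries $x_0$. Including the factor $-4/4^3$,

$$a_{33}(\omega)=-\frac1{16}\sum_{s,s'}\tau(s)\kappa(s')\cos\omega(s-s')+O(1/N).$$

At $\lambda=1$ this is

$$a_{33}(\omega)=-\tfrac14+\tfrac3{16}\cos\omega+O(1/N).\tag{10}$$

*The optimum.* As in the Corollary, expand $R=b_0+b_2y^2+b_3y^3+\cdots$ in $y=\epsilon q$. All bounds are uniform for $\lambda$ near 1. The series is continuous in $\lambda$, because $a_{kj}$ is a polynomial in $\lambda$ of degree at most $k$. Since $S_0=\frac12$, equations (9) and (10) give

$$b_2=1-\lambda+O(\epsilon+1/N),\qquad b_3=-\tfrac38+O(|\lambda-1|+\epsilon+1/N).$$

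Fix a small $\delta>0$, and then take $\epsilon$ small and $N$ large. For $|\lambda-1|\le\delta$, the analytic function

$$y^{-1}\partial_yR=2b_2+3b_3y+O(y^2)$$

is strictly decreasing on $0\le y\le\epsilon$. At $y_*=\epsilon(1-p_*)$ it is positive for $\lambda=1-\delta$ and negative for $\lambda=1+\delta$.

Choose $\lambda$ so that it vanishes at $y_*$. Necessarily $\lambda=1+O(\epsilon+1/N)$. Then $\partial_yR>0$ for $0<y<y_*$ and $\partial_yR<0$ for $y_*<y\le\epsilon$, which is the claim. ∎

The optimum is delicate. The variation of the SNR with $p$ is of order $\epsilon^3$, and $\lambda$ must lie in a window of width of order $\epsilon$. For each fixed $\lambda\ne1$, equation (9) and the Corollary restore monotonicity at sufficiently weak coupling and large size.

## 5 Conclusions

At weak coupling, the monotonicity conjectured by Gade and Sinha holds whenever the coefficient $B_R$, computed from a single unit, is nonzero. Its shape is then $p(2-p)$, whatever the local map and whether the rewiring is static or dynamic. Rewiring one link in a hundred produces about two percent of the total change, however large the lattice. Noisy logistic networks satisfy the condition for every map parameter and all but a discrete set of noise strengths.

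Some condition is necessary. Where $B_R$ passes through zero, a deterministic chaotic network can have its optimal SNR at any intermediate rewiring fraction, including an arbitrarily small one.

These results concern weak coupling, where spectral peaks have finite width. They do not cover the $\delta$ peaks reported in [2], the Hindmarsh–Rose network, or the exact coupling of [2] without noise. Model A also uses Gaussian noise where [2] used uniform noise.
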